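\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Zee{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Ar{\mathbb{R}}
\def\Cee{\mathbb{C}}
\def\Pee{\mathbb{P}}
\def\Tee{\mathbb{T}}
\def\scrO{\mathcal{O}}
\def\hY{\widetilde{Y}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the boundary Torelli theorems for I-surfaces with simple elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Surfaces of general type with $K^2=1$ and $p_g=2$ are called I-surfaces. Their degenerations with two or three simple elliptic singularities form six strata. Friedman and Griffiths found the lattices attached to these strata, showed that the nilpotent orbit of limiting mixed Hodge structures tells the strata apart, and proved a global Torelli theorem for one of them. We give a shorter proof. One Mayer--Vietoris sequence with coefficients in the circle computes the weight one part for all six strata. The geometry that is needed follows from Riemann--Roch and adjunction for divisors of canonical degree one.
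\end{abstract}

\maketitle

\section*{Introduction}

By an \textsl{I-surface} we mean a minimal surface of general type whose invariants are $K^2=1$ and $p_g=2$. The Gorenstein stable limits of these surfaces were classified by Franciosi, Pardini and Rollenske \cite{FPR1}, \cite{FPR2}, who studied their Hodge types in joint work with Coughlan \cite{CFPR}. The limits $Y$ with $k\ge 2$ simple elliptic singularities fall into six strata. Attaching a del Pezzo surface to each exceptional elliptic curve $D_i$ in the minimal resolution $\hY$ gives a $d$-semistable surface $X_0$. A smoothing of $X_0$ has a limiting mixed Hodge structure $W_1\subseteq W_2\subseteq W_3$ on its primitive cohomology, and each $D_i$ contributes a monodromy logarithm $N_i$.

Following the approach to Torelli problems in \cite{Fri}, Friedman and Griffiths \cite{FG2} asked how much of $X_0$ these data remember. Their answer has three parts.
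\begin{enumerate}
\item The lattice $W_2/W_1$ has root system $E_8+E_8+E_8$ on five of the strata, and $E_7+E_7+D_{10}$ on the sixth.
\item The nilpotent orbit, with the subspaces $\im N_i$, determines the stratum.
\item At a general point of the stratum with three singularities of multiplicity one, it determines $X_0$.
\end{enumerate}
These are Theorems~\ref{roots}, \ref{strata} and \ref{torelli} below. In \cite[Theorem 5.3]{FG2}, statement (3) is phrased in terms of a conjectural extension of the period map, and we recover that form in Corollary~\ref{extended}. We make no general position assumption on the elliptic curves or the del Pezzo surfaces in (1) and (2), and the assumption in (3) is explicit.

The proof in \cite{FG2} proceeds case by case. It starts from the birational models of $\hY$ found in \cite{FG1}. The weight one part of $H^2(X_0;\Zee)$ is computed separately for rational, Enriques and elliptic ruled $\hY$, and is carried to the smooth fiber by an integral form of the Clemens--Schmid sequence. The strata with a singularity of multiplicity two are then handled by writing down simple roots in explicit bases.

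Two observations let us omit these steps. The first is that the Mayer--Vietoris sequence of the \emph{smooth} fiber, with coefficients in $\Ar/\Zee$, gives in every case an exact sequence
$$0\to \Pic^\tau \hY\to \bigoplus_i JD_i\to JW_1\to 0.$$
Here $J$ denotes the Jacobian and $\Pic^\tau$ the group of numerically trivial line bundles. Torsion in the Enriques case and irregularity in the ruled case are thus treated together. The second concerns effective divisors on $\hY$ of degree one with respect to $\omega_Y$. Such a divisor has only one component that is not contracted in $Y$, so adjunction constrains it strongly, while Riemann--Roch produces such divisors from the relevant roots and torsion bundles. This replaces both the structure theorems of \cite{FG1} and the calculations in bases.

Apart from textbook surface theory, we quote the list of the six strata, Niemeier's list of lattices, and three general facts about semistable degenerations. All of these are also used in \cite{FG2}, and no result of \cite{FG1} or \cite{FG2} enters the proofs. We do keep the plan of \cite{FG2}. It is their idea to read the elliptic curves from the $\im N_i$ and the del Pezzo surfaces from the extension class, and to separate the rational strata by the behavior of that class on the $E_8$ summands. Most of the curves produced by our lemmas also appear in their explicit models.

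The paper is arranged as follows. Section 1 fixes notation and states what we quote. Section 2 treats divisors of degree one and applies them to the elliptic ruled case. Section 3 computes the limiting mixed Hodge structure, and Section 4 deduces the three theorems.

\section{Preliminaries}

We work over $\Cee$. Line bundles are written additively, $\equiv$ is numerical equivalence, and $JC=\Pic^0C$ for a smooth curve $C$. Root lattices are negative definite, and a \textsl{root} is a vector of square $-2$.

\subsection{Smooth I-surfaces}\label{smooth}
Let $X$ be an I-surface. A connected \'etale cover of degree $n$ has $K^2=n$ and $\chi(\scrO)=3n$, so Noether's inequality $K^2\ge 2\chi(\scrO)-6$ forces $n=1$. Thus $H_1(X;\Zee)=0$, and the cohomology of $X$ is torsion free. Since $b_2(X)=33$ and $K_X$ is characteristic of square one, the primitive cohomology $K_X^\perp\subseteq H^2(X;\Zee)$ is even and unimodular, of signature $(4,28)$.

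\subsection{The six strata}
Throughout, $Y$ is a normal projective Gorenstein surface with $\omega_Y$ ample, $\omega_Y^2=1$ and $h^0(\omega_Y)=2$. It has $k\ge 2$ simple elliptic singularities, and any other singularities are rational double points (RDPs). Let $\hY$ be the minimal resolution and $D_1,\dots,D_k$ the exceptional elliptic curves. The \textsl{multiplicities} are the integers $m_i=-D_i^2$.

\begin{theorem}[{\cite[Theorem 4.1]{FPR1}, \cite[Proposition 4.3]{FPR2}}]\label{list}
Up to the order of the $m_i$, there are six possibilities, which define the six strata:
\begin{enumerate}
\item[\rm(i)] $\hY$ is rational, with multiplicities $(2,2)$, $(2,1)$ or $(1,1)$;
\item[\rm(ii)] $\hY$ is birational to an Enriques surface, with multiplicities $(1,1)$;
\item[\rm(iii)] $\hY$ is ruled over an elliptic curve $B$, with multiplicities $(2,1,1)$ or $(1,1,1)$. \qed
\end{enumerate}
\end{theorem}

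In these cases $\Pic^\tau\hY$ is $0$, $\Zee/2\Zee$ and $JB$ respectively, and always $\chi(\scrO_{\hY})=3-k$. Write $K=K_{\hY}$ and let $L=K+\sum_iD_i$ be the pullback of $\omega_Y$. Then
$$L^2=K\cdot L=1,\qquad L\cdot D_i=0,\qquad K\cdot D_i=m_i,\qquad K^2=1-\textstyle\sum_im_i.$$
The divisor $L$ is nef. The irreducible curves orthogonal to it are the $D_i$ and the $(-2)$-curves over the RDPs. We call these the \textsl{contracted curves}.

\subsection{Lattices and del Pezzo pairs}
From Niemeier's list \cite{Nie} we need only the following.

\begin{theorem}\label{niemeier}
If the root system of an even negative definite unimodular lattice of rank $24$ contains $E_7+E_7$, then it is $E_8+E_8+E_8$ or $E_7+E_7+D_{10}$. \qed
\end{theorem}

A \textsl{del Pezzo pair of degree $m\in\{1,2\}$} is a smooth surface $Z$ with $-K_Z$ nef and $K_Z^2=m$, together with a smooth curve $D\in|-K_Z|$. Such a $Z$ is an iterated blowup of $\Pee^2$ at $9-m$ points of a smooth cubic. An exceptional curve meets $D$ once, so $[D]$ is primitive. The lattice $Q=[D]^\perp\subseteq \Pic Z=H^2(Z;\Zee)$ is the root lattice $E_{9-m}$, and restriction defines the \textsl{period map} $\varphi\colon Q\to JD$. The next statement is classical (see \cite{Mer}, and \cite{Loo} for the method). We recall the argument because we need to control the induced map on $JD$.

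\begin{proposition}\label{dP}
Let $(Z,D)$ and $(Z',D')$ be del Pezzo pairs of degree one. Let $h\colon Q\to Q'$ be an isometry and $g\colon JD\to JD'$ an isomorphism with $\varphi'h=g\varphi$. Then some isomorphism $(Z,D)\to(Z',D')$ induces $g$.
\end{proposition}

\begin{proof}
Extend $h$ to $\Pic Z=\Zee[D]\oplus Q$ by $h[D]=[D']$. The normal bundles of $D$ and $D'$ have degree one, so there is an isomorphism $\gamma\colon D\to D'$ which matches them and induces $g$. Then
\begin{equation}\label{match}
\gamma_*(\lambda|D)=h(\lambda)|D'\qquad\text{for all }\lambda\in\Pic Z.
\end{equation}
A $(-2)$-curve of $Z'$ misses $D'$, so we may compose $h$ with reflections in such curves without affecting \eqref{match}. Let $C$ be the last exceptional curve of a blowup $Z\to\Pee^2$. After reflections, $h(C)$ is nonnegative on every $(-2)$-curve. A class with this property, of square $-1$ and anticanonical degree one, is the class of an exceptional curve $C'$ \cite[\S8.2]{Dol}. By \eqref{match}, $\gamma(C\cap D)=C'\cap D'$.

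Contract $C$ and $C'$ and repeat. After eight steps we have two plane cubics, and $\gamma$ matches their hyperplane bundles by \eqref{match}. So $\gamma$ extends to the planes. It matches the successive centers, and hence lifts to the blowups.
\end{proof}

\subsection{$d$-semistable models and their smoothings}\label{facts}

\begin{definition}
A \textsl{$d$-semistable model} of $Y$ is a normal crossing surface $X_0=\hY\cup Z_1\cup\dots\cup Z_k$. Here $(Z_i,D_i)$ is a del Pezzo pair of degree $m_i$, glued to $\hY$ along $D_i$ so that the two normal bundles of $D_i$ are dual. We write $\varphi_i\colon Q_i\to JD_i$ for the period map of $(Z_i,D_i)$.
\end{definition}

In order to speak of a limiting mixed Hodge structure, we take every model to come with a semistable smoothing over a disk, whose general fiber $X_t$ is an I-surface. Our statements hold for any such smoothing. Their construction is a separate question, treated in \cite[\S2]{FG2}.

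Let $c\colon X_t\to X_0$ be the collapsing map. It is a circle bundle $\Sigma_i\to D_i$ over each double curve and a homeomorphism elsewhere. The pieces $U_0=c^{-1}(\hY)$ and $U_i=c^{-1}(Z_i)$ are homeomorphic to the complements of open tubular neighborhoods of the double curves in $\hY$ and $Z_i$. The map $c^*$ carries the sum of the intersection forms of the components to the intersection form of $X_t$. It carries $c_1(\omega_{X_0})$, which is $L$ on $\hY$ and $0$ on each $Z_i$, to $K_{X_t}$. Let
$$\theta_i\colon H^1(D_i;\Zee)\to H^2(X_0;\Zee)\xrightarrow{c^*}H^2(X_t;\Zee)$$
be the Mayer--Vietoris coboundary followed by $c^*$. We use three standard facts.

\begin{enumerate}
\item[(a)] The maps $c^*$ and $\theta_i$ are morphisms of mixed Hodge structures, where $H^2(X_t)$ carries the limiting one \cite[Chapters 5 and 11]{PS}.
\item[(b)] The logarithm of monodromy is $N=\sum_iN_i$, where
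$$N_i(u)=(u\cdot\theta_ib_i)\,\theta_ia_i-(u\cdot\theta_ia_i)\,\theta_ib_i$$
for a suitably oriented basis $a_i,b_i$ of $H^1(D_i;\Zee)$ \cite{Cle}. In a $k$-parameter smoothing with local equation $xy=t_i$ along $D_i$, the logarithm of monodromy around $t_i=0$ is $N_i$.
\item[(c)] Suppose that $u\in H^2(X_0;\Zee)$ restricts to the classes of line bundles $\lambda$ on $\hY$ and $\lambda_i$ on $Z_i$. Then $u$ and the point $(\lambda_i|D_i-\lambda|D_i)_i$ of $\bigoplus_iJD_i$ have the same image in the torus $H^2(X_0;\Cee)/(F^1+W_1H^2(X_0;\Zee))$, up to a universal sign which we suppress (\cite{Car}; see also \cite[Proposition 6.1]{EGW}).
\end{enumerate}

\section{Divisors of degree one on the minimal resolution}

\subsection{Adjunction and Riemann--Roch}

\begin{lemma}\label{adj}
Let $M$ be an effective divisor on $\hY$ with $L\cdot M=1$ which is nonnegative on every contracted curve. Then $p_a(M)\ge0$. If equality holds, $M$ is a smooth rational curve.
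\end{lemma}

\begin{proof}
Write $M=C+A$, where $C$ is reduced and irreducible and $A$ is an effective sum of contracted curves. Then
$$0\le 2p_a(C)=2p_a(M)-2M\cdot A-K\cdot A+A^2.$$
Here $M\cdot A\ge0$ and $K\cdot A\ge0$, and $A^2<0$ unless $A=0$. Both assertions follow.
\end{proof}

If $M\equiv L-\sum_ia_iD_i+\gamma$, where $a_i\in\Q$ and $\gamma$ is orthogonal to $L$ and all $D_i$, then
\begin{equation}\label{genus}
M\cdot D_i=m_ia_i,\qquad p_a(M)=2-\frac12\sum_im_ia_i(a_i+1)+\frac12\gamma^2 .
\end{equation}
So Lemma~\ref{adj} applies to an effective $M$ with all $a_i\ge0$ whenever $\gamma=0$ or $Y$ has no RDPs. The next lemma supplies the effective divisors.

\begin{lemma}\label{RR}
Let $S\subseteq\{1,\dots,k\}$ and $D_S=\sum_{j\in S}D_j$. If a line bundle $\lambda$ on $\hY$ has no nonzero sections and is trivial on $D_S$, then
$$h^0(K+D_S-\lambda)\ge\chi(\lambda)+\#S.$$
\end{lemma}

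\begin{proof}
Restricting $\lambda$ to $D_S$ shows that $\chi(\lambda-D_S)=\chi(\lambda)$, that $h^0(\lambda-D_S)=0$, and that $h^1(\lambda-D_S)\ge\#S$. Hence $h^2(\lambda-D_S)\ge\chi(\lambda)+\#S$. Now apply Serre duality.
\end{proof}

\begin{corollary}\label{inj}
Fix $i$. If $\eta\in\Pic^\tau\hY$ is trivial on $D_j$ for all $j\ne i$, then $\eta=0$.
\end{corollary}

\begin{proof}
Otherwise $h^0(\eta)=0$, and Lemma~\ref{RR} gives $h^0(L-D_i-\eta)\ge(3-k)+(k-1)=2$. If $m_i=2$, this class has genus $0$ and square $-1$. By Lemma~\ref{adj} its members are irreducible, so they cannot move. If $m_i=1$, the class has degree one on the elliptic curve $D_i$, so some member contains $D_i$. Then $L-2D_i-\eta$ is effective of genus $-1$, contrary to Lemma~\ref{adj}.
\end{proof}

\subsection{The elliptic ruled case}
Let $k=3$, let $f$ be a general fiber of $\hY\to B$, and put $d_i=D_i\cdot f$. Fiber components are rational, so $D_i\to B$ is an isogeny of degree $d_i\ge1$. The pullback $JB\to JD_i$ is therefore surjective, with kernel of order $d_i$.

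\begin{lemma}\label{degrees}
For multiplicities $(2,1,1)$, exactly one $d_i$ is greater than one. For multiplicities $(1,1,1)$, the $d_i$ are $2,2,1$ in some order.
\end{lemma}

\begin{proof}
Adjunction and the Hodge index theorem give
\begin{equation}\label{index}
L\cdot f=\sum_id_i-2,\qquad 0=f^2\le(L\cdot f)^2-\sum_id_i^2/m_i.
\end{equation}
Suppose that $m_1=2$. Since $h^0(L)=2$ and $L|D_1$ is trivial, $L-D_1$ is effective. By Lemma~\ref{adj} it is represented by a smooth rational curve, which must lie in a fiber. Hence $L\cdot f=d_1$. Now \eqref{index} gives first $d_2=d_3=1$ and then $d_1\ge2$.

For multiplicities $(1,1,1)$ we have $b_2(\hY)=2-K^2=4$. So $L$ and the $D_i$ span $H^2(\hY;\Q)$, and equality holds in \eqref{index}. This equality can be written as $\sum_{i<j}(d_i-1)(d_j-1)=1$, whose only solution up to order is $(2,2,1)$.
\end{proof}

The proof of the next proposition rederives the model of $\hY$ given in \cite[Proposition 7.2]{FG1}.

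\begin{proposition}\label{ruled}
Let $\hY$ and $\hY'$ have multiplicities $(1,1,1)$. Let $g_0\colon JB\to JB'$ and $g_i\colon JD_i\to JD_i'$, $i=1,2,3$, be isomorphisms which commute with the pullback maps. Then there is an isomorphism $\hY\to\hY'$ which takes each $D_i$ to $D_i'$ and induces $g_i$.
\end{proposition}

\begin{proof}
Number the curves so that $d_3=1$, and let $\{i,j\}=\{1,2\}$. Let $\eta_j$ be the nonzero element of $\Ker(JB\to JD_j)$. By Corollary~\ref{inj}, $\eta_1\ne\eta_2$. Lemma~\ref{RR} gives a divisor
$$C_i\in|K+D_j-\eta_j|,\qquad C_i\equiv L-D_i-D_3 .$$
By Lemma~\ref{adj}, $C_i$ is a smooth rational curve. We have $C_i^2=-1$, $C_1\cdot C_2=C_i\cdot D_j=0$, and $C_i\cdot D_i=C_i\cdot D_3=1$. Contracting $C_1$ and $C_2$ yields a surface with $K^2=0$, hence a $\Pee^1$-bundle $\rho\colon Y_0\to B$. The curves $D_1,D_2,D_3$ map isomorphically to disjoint bisections $\Gamma_1,\Gamma_2$ and a section $\sigma$. We recover $\hY$ by blowing up the two points $p_i=\Gamma_i\cap\sigma$.

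This configuration is determined by the pointed double cover $(\Gamma_1,p_1)\to B$ and the classes $\eta_1,\eta_2$. Indeed, $\sigma-\Gamma_1$ has degree $-1$ on the fibers, so restriction gives
$$\rho_*\scrO_{Y_0}(\sigma)\cong\rho_*\scrO_{\Gamma_1}(p_1).$$
Thus $Y_0$ is the projectivization of the bundle on the right. That bundle has $h^0=1$, so $\sigma$ is the only member of $|\scrO(1)|$. Next, pushing $C_i$ forward shows that $\Gamma_j\in|\eta_j-K_{Y_0}|$. As $\Gamma_i$ misses $\Gamma_j$, the normal bundle of $\Gamma_j$ is $(\eta_j-\eta_i)|\Gamma_j$, which is nontrivial of degree zero. So $\Gamma_j$ is the only member of $|\eta_j-K_{Y_0}|$.

Take $p_1$ and $\rho(p_1)$ as origins, so that $\Gamma_1\to B$ is the isogeny dual to $JB\to JD_1$, and do the same for $\hY'$. Then $g_1$ and $g_0$ identify the two pointed double covers, and $g_0(\eta_j)=\eta_j'$. We obtain an isomorphism $\hY\to\hY'$ over $g_0$ which matches the three curves. For each $l$, the induced map $JD_l\to JD_l'$ agrees with $g_l$ on the image of $JB$, which is all of $JD_l$.
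\end{proof}

\section{The limiting mixed Hodge structure}

\subsection{The weight one part}
Let $H=K_{X_t}^\perp\subseteq H^2(X_t;\Zee)$, with its limiting mixed Hodge structure. We regard the steps $W_n$ of the weight filtration as primitive sublattices of $H$. A Mayer--Vietoris coboundary vanishes on each component of $X_0$, so $\im\theta_i$ is orthogonal to $\im c^*$. In particular it lies in $H$ and is orthogonal to every $\im\theta_j$. By (b), $N^2=0$. Hence $W_1$ is the saturation of $\im N$ and $W_2=W_1^\perp$.

By (a) and (b), $\im N\subseteq\sum_i\im\theta_i\subseteq W_1$. So the $\theta_i$ induce a surjection of complex tori
$$\theta\colon\bigoplus_iJD_i\to JW_1=(W_1\otimes\Cee)/(F^1+W_1).$$
Let $J_i=\theta(JD_i)$.

\begin{proposition}\label{weightone}
Restriction of line bundles gives an exact sequence
$$0\to\Pic^\tau\hY\to\bigoplus_iJD_i\xrightarrow{\theta}JW_1\to0.$$
Moreover $W_1$ has rank $4$, each map $JD_i\to J_i$ is an isomorphism, and for $i\ne j$
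$$J_i\cap J_j\cong\begin{cases}\Pic^\tau\hY,&\text{if }k=2;\\ \Ker(JB\to JD_l),&\text{if $k=3$ and }\{i,j,l\}=\{1,2,3\}.\end{cases}$$
\end{proposition}

\begin{proof}
Put $\Tee=\Ar/\Zee$. Viewing numerically trivial line bundles as flat unitary ones, we have $JD_i=H^1(D_i;\Tee)$ and $\Pic^\tau\hY=H^1(\hY;\Tee)$. Since $W_1$ is primitive, $JW_1=W_1\otimes\Tee$ is a subgroup of $H^2(X_t;\Tee)$.

The group $H_1(U_i;\Zee)$, $i\ge1$, is generated by a fiber of $\Sigma_i$, because $Z_i$ is simply connected. This circle bounds the part of an exceptional curve which lies in $U_i$. So $H^1(U_i;\Tee)=0$, and the Mayer--Vietoris sequence of $X_t$ reads
$$H^1(U_0;\Tee)\to\bigoplus_iH^1(\Sigma_i;\Tee)\xrightarrow{\delta}H^2(X_t;\Tee).$$
By naturality, $\theta$ is pullback to the $\Sigma_i$ followed by $\delta$. Thus a collection of characters of the groups $H_1(D_i)$ is in $\Ker\theta$ exactly when their pullbacks extend to a character of $H_1(U_0)$. Any such extension kills the fibers of the $\Sigma_i$, and the quotient of $H_1(U_0)$ by these fibers is $H_1(\hY)$. So $\Ker\theta$ is the image of $H^1(\hY;\Tee)$.

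Corollary~\ref{inj} shows that $\Pic^\tau\hY\to\bigoplus_iJD_i$ is injective and that its image meets each summand trivially. This gives the exact sequence and $JD_i\cong J_i$. It follows that $J_i\cap J_j$ is isomorphic to $\Ker\theta\cap(JD_i\oplus JD_j)$, which is the stated group. Finally, $\dim JW_1=k-\dim\Pic^\tau\hY=2$.
\end{proof}

\begin{definition}
The \textsl{Hodge data} of $X_0$ consist of the integral mixed Hodge structure $W_2$, its intersection form, and the unordered set $\{J_1,\dots,J_k\}$ of subtori of $JW_1$.
\end{definition}

\begin{remark}\label{orbit}
The nilpotent orbit determines the Hodge data. Indeed, each $N_i$ vanishes on $W_2$, so all filtrations $\exp(\sum_iz_iN_i)F$ agree there. Since $\theta_i$ is injective, (b) shows that $J_i$ is the subtorus spanned by $\im N_i$. The subspaces $\im N_i\otimes\Q$ can in turn be read from the monodromy cone. They are pairwise complementary planes in $W_1\otimes\Q$, so $aN_i+bN_j$ has rank $4$ when $i\neq j$ and $ab\ne0$. Hence the $N_i$ are linearly independent and span the edges of the cone.
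\end{remark}

\subsection{The weight two part}
Put $\Lambda=W_2/W_1$. By \S\ref{smooth} and Proposition~\ref{weightone}, it is an even negative definite unimodular lattice of rank $24$. Both $(H\otimes\Cee)/F^1$ and its subspace $(W_1\otimes\Cee)/F^1$ have dimension two. So $\Lambda$ is of type $(1,1)$, and the inclusion of $W_2$ in $W_2\otimes\Cee$ induces the \textsl{extension homomorphism}
$$\psi\colon\Lambda\to(W_2\otimes\Cee)/(F^1+W_1)=JW_1.$$

Let $G$ be the group of tuples $(\lambda,\lambda_1,\dots,\lambda_k)\in H^2(\hY;\Zee)\oplus\bigoplus_iH^2(Z_i;\Zee)$ with $\lambda\cdot L=0$ and $\lambda\cdot D_i=\lambda_i\cdot D_i$ for all $i$. By Mayer--Vietoris, such a tuple comes from a class $u\in H^2(X_0;\Zee)$, unique up to coboundaries. The class $c^*u$ is orthogonal to $K_{X_t}$ and to $W_1$, so it lies in $W_2$. This defines a map $G\to\Lambda$ which preserves the forms. In particular the $Q_i$ embed in $\Lambda$ as mutually orthogonal sublattices, and by (c)
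\begin{equation}\label{period}
\psi|Q_i=\theta\circ\varphi_i,\qquad\text{so that}\quad\psi(Q_i)\subseteq J_i.
\end{equation}

\begin{lemma}\label{weighttwo}
Suppose that $\hY$ is rational, and put $\xi_1=(D_1,-D_1,0)$ and $\xi_2=(D_2,0,-D_2)$. Then $\Lambda=G/(\Zee\xi_1+\Zee\xi_2)$. The orthogonal complement of $Q_1\oplus Q_2$ in $\Lambda$ is
$$P=\{L,D_1,D_2\}^\perp\subseteq\Pic\hY.$$
For $\alpha\in P$ and $\{i,j\}=\{1,2\}$, we have $\psi(\alpha)\in J_i$ if and only if $\alpha|D_j$ is trivial.
\end{lemma}

\begin{proof}
The lattice $L^\perp\oplus H^2(Z_1;\Zee)\oplus H^2(Z_2;\Zee)$ is unimodular of rank
$$(8+m_1+m_2)+(10-m_1)+(10-m_2)=28.$$
The $\xi_i$ span a primitive isotropic sublattice of it, with orthogonal complement $G$. They map to zero in the definite lattice $\Lambda$. The quotient $G/(\Zee\xi_1+\Zee\xi_2)$ is unimodular of rank $24$, so its map to $\Lambda$ is an isomorphism.

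A tuple orthogonal to $Q_i$ has $\lambda_i\in\Zee[D_i]$, and adding a multiple of $\xi_i$ makes $\lambda_i=0$. This identifies $P$. The last assertion follows from (c), because here $\theta$ is an isomorphism.
\end{proof}

\section{Analysis of the six strata}

\subsection{The root system of $\Lambda$}
One lemma both determines the root system and separates the rational strata.

\begin{lemma}\label{E8}
Suppose that $\hY$ is rational. Let $E\subseteq\Lambda$ be a sublattice isomorphic to $E_8$ and different from $Q_1$ and $Q_2$.
\begin{enumerate}
\item[\rm(i)] If $E$ contains $Q_1$, then $(m_1,m_2)=(2,1)$.
\item[\rm(ii)] If $Y$ has no RDPs, then $\psi(E)$ is contained in neither $J_1$ nor $J_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda=E\oplus E^\perp$, and every root lies in one of the summands. So does each irreducible root lattice $Q_i$, and for reasons of rank at most one of them lies in $E$. Up to numbering there are two cases.

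\smallskip
\noindent\emph{Case 1: $Q_1\subsetneq E$ and $Q_2\subseteq E^\perp$.} Then $m_1=2$. The complement of $Q_1\cong E_7$ in $E$ is spanned by a root $\alpha$, and $\alpha+q\in2E$ for some $q\in Q_1$. By Lemma~\ref{weighttwo}, $\alpha\in P$ and
$$(\alpha,q,0)\in a\xi_1+b\xi_2+2G$$
for some integers $a,b$. The last coordinate shows that $b$ is even. The first then shows that $a$ is odd, since a root is not divisible by $2$. Hence
$$v_\pm=\tfrac12(\pm\alpha-D_1)\in\Pic\hY.$$
These classes satisfy $v_\pm^2=K\cdot v_\pm=-1$, so $\chi(v_\pm)=1$. They are not effective, because $v_\pm\cdot L=0$ and $v_\pm\cdot D_1>0$. By Lemma~\ref{RR} with $S=\emptyset$, and by \eqref{genus}, there are effective divisors
$$M_\pm\in|K-v_\pm|,\qquad M_\pm\equiv L-\tfrac12D_1-D_2\mp\tfrac12\alpha,\qquad p_a(M_\pm)=1-m_2 .$$

If $Y$ has no RDPs, Lemma~\ref{adj} gives $m_2=1$ and shows that $M_+$ and $M_-$ are smooth rational curves. They are disjoint since $M_+\cdot M_-=0$, and each meets each $D_j$ once. So $\alpha=M_--M_+$ restricts on $D_j$ to the difference of two distinct points, which is nontrivial. By Lemma~\ref{weighttwo}, $\psi(\alpha)\notin J_1\cup J_2$.

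If $Y$ has RDPs, only (i) is claimed. The construction of $M_+$ works for any root of $P$ congruent to $D_1$ modulo $2$, and reflections in the contracted $(-2)$-curves preserve this condition. After such reflections $M_+$ is nonnegative on all contracted curves, and again $m_2=1$.

\smallskip
\noindent\emph{Case 2: $E\subseteq P$.} Suppose that $Y$ has no RDPs and that $\psi(E)\subseteq J_i$. Then every root $\alpha\in E$ is trivial on $D_j$, $j\ne i$. Also $\chi(\alpha)=0$, and $\alpha$ is not effective since it is a nonzero element of $P$. Lemma~\ref{RR} gives a divisor $M_\alpha\in|L-D_i-\alpha|$. Its genus is $1-m_i\le0$, so by Lemma~\ref{adj} it is an irreducible curve. Choose roots $\alpha,\beta\in E$ with $\alpha\cdot\beta=-1$. Then $M_\alpha$ and $M_\beta$ are distinct irreducible curves with $M_\alpha\cdot M_\beta=-m_i<0$, which is impossible.
\end{proof}

\begin{theorem}\label{roots}
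The root system of $\Lambda$ is $E_7+E_7+D_{10}$ for multiplicities $(2,2)$, and $E_8+E_8+E_8$ on the other five strata.
\end{theorem}

\begin{proof}
Since $\Lambda\supseteq Q_1\oplus Q_2$, Theorem~\ref{niemeier} leaves only these two possibilities. If some $m_i$ is $1$, then $\Lambda$ contains $Q_i\cong E_8$, so the root system is $E_8+E_8+E_8$. For multiplicities $(2,2)$, Lemma~\ref{E8}(i) shows that $Q_1$ lies in no copy of $E_8$, so it is $E_7+E_7+D_{10}$.
\end{proof}

\subsection{The Hodge data determine the stratum}

\begin{theorem}\label{strata}
In the stratum with multiplicities $(2,1)$, consider only surfaces $Y$ without RDPs. Then two $d$-semistable models with isomorphic Hodge data belong to the same stratum. In particular, the nilpotent orbit determines the stratum.
\end{theorem}

\begin{proof}
The Hodge data determine three integers:
\begin{itemize}
\item the number $k$ of subtori $J_i$;
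\item the number $e$ of pairs $i<j$ with $J_i\cap J_j\ne0$;
\item the number $n$ of sublattices $E\cong E_8$ of $\Lambda$ such that $\psi(E)$ lies in a single $J_i$.
\end{itemize}
Their values are as follows, where the blank entries are not needed.
\begin{center}
\smallskip
\begin{tabular}{c|ccc|c|cc}
&\multicolumn{3}{c|}{rational}&Enriques&\multicolumn{2}{c}{elliptic ruled}\\
&$(2,2)$&$(2,1)$&$(1,1)$&$(1,1)$&$(2,1,1)$&$(1,1,1)$\\ \hline
$k$&$2$&$2$&$2$&$2$&$3$&$3$\\
$e$&$0$&$0$&$0$&$1$&$1$&$2$\\
$n$&$0$&$1$&$\ge2$&&&
\end{tabular}
\smallskip
\end{center}
The row for $e$ comes from Proposition~\ref{weightone} and Lemma~\ref{degrees}. By \eqref{period}, each $Q_i$ with $m_i=1$ is counted in $n$. For multiplicities $(2,1)$ nothing else is counted, by Lemma~\ref{E8}(ii). For multiplicities $(2,2)$ there is no copy of $E_8$ at all, by Theorem~\ref{roots}. The six columns are distinct.
\end{proof}

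\begin{remark}
The models of \cite{FG2} are defined only for $Y$ without RDPs \cite[Assumption 2.2 and Definition 2.5]{FG2}, so Theorem~\ref{strata} covers all of them. We use that hypothesis only to separate the rational strata $(2,1)$ and $(1,1)$.
\end{remark}

\subsection{Global Torelli for multiplicities $(1,1,1)$}

\begin{theorem}\label{torelli}
Let $X_0$ be a $d$-semistable model with multiplicities $(1,1,1)$. Suppose that at least two of the period maps $\varphi_1,\varphi_2,\varphi_3$ take more than two values. Then every $d$-semistable model $X_0'$ whose Hodge data are isomorphic to those of $X_0$ is isomorphic to $X_0$.
\end{theorem}

The values of $\varphi_i$ include the differences of the eight points of $D_i$ which are blown up to form $Z_i$. So the hypothesis holds for general $Z_i$, whatever the curve $B$.

\begin{proof}
Let $g$ be an isomorphism of the Hodge data. The invariants $k$ and $e$ show that $X_0'$ also has multiplicities $(1,1,1)$. Number its components so that $g(J_i)=J_i'$. By Proposition~\ref{weightone}, $g$ induces isomorphisms $g_i\colon JD_i\to JD_i'$, and their sum carries $\Ker\theta=JB$ onto $\Ker\theta'=JB'$. Proposition~\ref{ruled} gives an isomorphism $\hY\to\hY'$ which induces the $g_i$.

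We have $\Lambda=Q_1\oplus Q_2\oplus Q_3$, and the summands are spanned by the irreducible components of the root system. Hence $g(Q_i)=Q'_{s(i)}$ for a permutation $s$. If $s(i)\ne i$, then \eqref{period}, applied to both models, gives $\psi(Q_i)\subseteq J_i\cap J_{s(i)}$. This group has order at most two by Proposition~\ref{weightone} and Lemma~\ref{degrees}. By hypothesis, therefore, $s$ fixes two indices, and so it is the identity. Now \eqref{period} says that $\varphi_i'\circ g=g_i\circ\varphi_i$ on $Q_i$. Proposition~\ref{dP} gives isomorphisms $(Z_i,D_i)\to(Z_i',D_i')$ which induce the $g_i$.

For each $i$ we now have two isomorphisms $D_i\to D_i'$, one from $\hY$ and one from $Z_i$. Both induce $g_i$, so they differ by a translation. This translation preserves the degree one bundle $N_{D_i/Z_i}\cong N_{D_i/\hY}^{-1}$, so it is the identity. The isomorphisms of the components therefore glue to an isomorphism $X_0\to X_0'$.
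\end{proof}

\subsection{The extended period map}
Let $\widetilde{\mathcal M}$ be the partial compactification of the moduli space of I-surfaces considered in \cite[\S4.4]{FG2}. Its boundary points are $d$-semistable models with one, two or three double curves. Let $\mathcal S_{1,1,1}$ be the stratum with multiplicities $(1,1,1)$. Conjectures 4.15 and 4.16 of \cite{FG2} include the following assertions.
\begin{enumerate}
\item[(i)] The period map extends to a holomorphic map $\widetilde\Phi$ on $\widetilde{\mathcal M}$, whose value at a point determines the nilpotent orbit and the unordered set of subspaces $\im N_i$.
\item[(ii)] Near $\widetilde\Phi(\mathcal S_{1,1,1})$ the target is an orbifold with normal crossing boundary, and the normal derivative of $\widetilde\Phi$ along $\mathcal S_{1,1,1}$ is injective at a general point.
\end{enumerate}
Completions of period maps by nilpotent orbits are constructed in \cite{DR}, \cite{DT} and \cite{LS}. We do not address whether they satisfy (i) and (ii), which remain hypotheses here as they are in \cite[Theorem 5.3]{FG2}.

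\begin{corollary}\label{extended}
Assume {\rm(i)} and {\rm(ii)}. Then a general point $x\in\mathcal S_{1,1,1}$ satisfies $\widetilde\Phi^{-1}(\widetilde\Phi(x))=\{x\}$, and $\widetilde\Phi$ has injective differential at $x$.
\end{corollary}

\begin{proof}
A point in the fiber through $x$ has three subspaces $\im N_i$, so it is a model with three double curves. It has the same Hodge data as $x$ by Remark~\ref{orbit}, so it equals $x$ by Theorem~\ref{torelli}. In particular $\widetilde\Phi|\mathcal S_{1,1,1}$ is injective on a dense open set, and hence is an immersion at a general point. The normal directions are covered by (ii).
\end{proof}

\end{document}
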